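\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fk}{\mathbf{k}}
\newcommand{\Fm}{\mathbf{m}}
\newcommand{\SM}{\mathsf{M}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\vho}{\varrho}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof for uniform shear flow]{A short proof of the asymptotic expansion for uniform shear flow with hard potentials}
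\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Boltzmann equation with cutoff hard potentials $0<\ga\le1$ and a shear force of small strength $\al$, Duan and Liu proved that the temperature grows like $(1+\ga\vho_0\al^2t)^{2/\ga}$ and that the rescaled solution has an expansion up to order $\al^2$, uniformly in time. We give a short proof of their theorem in the same norms. The main observation is that, for large $\ell$, the linearized collision operator is coercive in $L^2$ with the polynomial weight $(1+|v|^2/4\ell)^\ell$, because this weight approximates $e^{|v|^2/4}$. Hence neither a decomposition of the solution nor an enlargement theorem for semigroups is needed. A single linear estimate gives the terms of the expansion, the local solution and the bound on the remainder. The bound obtained is $(1+\ga\vho_0\al^2t)^{-3}$, one power better than in the original theorem.
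\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem}
Let $\al>0$ and let $A$ be a real $3\times3$ matrix with ${\rm tr}A=0$. A dilute gas in uniform shear flow, with bulk velocity $\al Ax$, is modelled by the Cauchy problem
\begin{equation}\label{F-eq}
\pa_tF-\al\na_v\cdot(AvF)=Q(F,F),\qquad F(0,v)=F_0(v),\qquad v\in\R^3.
\end{equation}
The collision operator is $Q=Q^+-Q^-$, where
\[
Q^+(f,g)=\int_{\R^3}\int_{\S^2}B\,f(v_*')g(v')\,d\om dv_*,\qquad
Q^-(f,g)=g(v)\int_{\R^3}\int_{\S^2}B\,f(v_*)\,d\om dv_*,
\]
with $v'=v+[(v_*-v)\cdot\om]\om$ and $v_*'=v+v_*-v'$. We consider hard potentials with Grad's cutoff:
\begin{equation}\label{ker}
B=|v-v_*|^\ga B_0(\cos\theta),\quad \cos\theta=\om\cdot\frac{v-v_*}{|v-v_*|},\quad 0<\ga\le1,\quad 0\le B_0(\cos\theta)\le C|\cos\theta|.
\end{equation}
We also assume that $B_0$ is not zero almost everywhere and that $A+A^T\neq0$. Both conditions are implicit in \cite{DL}, where the constant $\vho_0$ defined below is positive.

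The shear heats the gas, and since $\ga>0$ the heating makes collisions more frequent. One therefore expects $F$ to approach a Maxwellian of growing temperature. Duan and Liu \cite[Theorem 1.1]{DL} proved a precise form of this statement, and the purpose of this paper is to prove their theorem in a simpler way.

\subsection{Normal solution}
Put
\[
\Fm(f)=\int_{\R^3}(1,v,|v|^2)f\,dv,\qquad p(f)=-\frac13\int_{\R^3}(v\cdot Av)f\,dv,\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},
\]
and write $D_{\SM}f=\na_v\cdot(\SM vf)$ for a matrix $\SM$. The conservation laws for collisions read
\begin{equation}\label{con}
\Fm\big(Q(f,g)+Q(g,f)\big)=0.
\end{equation}
If $\Fm(F_0)=(1,0,3)$, then $F$ keeps unit mass and zero momentum. As in \cite{DL}, we define the thermal speed $\beta>0$ and the normal solution $G$ by
\[
\beta^2(t)=\frac13\int_{\R^3}|v|^2F(t,v)\,dv,\qquad G(t,v)=\beta^3(t)F(t,\beta(t)v).
\]
Then $\Fm(G)=\Fm(\mu)$, and the second moment of \eqref{F-eq} gives
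\begin{equation}\label{beta-eq}
\beta'=\al\,p(G)\,\beta,\qquad \beta(0)=1.
\end{equation}
In terms of the effective shear strength $\vps=\al\beta^{-\ga}$ and the time $\tau=\int_0^t\beta^\ga ds$, the problem becomes
\begin{equation}\label{G-eq}
\pa_\tau G=\vps\big(D_A+p(G)D_I\big)G+Q(G,G),\qquad \frac{d\vps}{d\tau}=-\ga\,p(G)\,\vps^2.
\end{equation}

\subsection{Expansion}
The linearized collision operator is
\[
\CL f=-Q(\mu,f)-Q(f,\mu)=\nu f-\CK f,\qquad \nu f=Q^-(\mu,f),\qquad \CK f=Q^+(\mu,f)+Q(f,\mu).
\]
The function $\nu$ is a positive multiple of $|\cdot|^\ga*\mu$, so $\nu\sim\br v^\ga$ and $|\pa^\vth\nu|\le C_\vth\nu$. The operator $Lg=\mu^{-1/2}\CL(\sqrt\mu g)$ is symmetric in $L^2$, and its null space is spanned by $(1,v,|v|^2)\sqrt\mu$. By Grad's classical theorem \cite{Grad,CerBook},
\begin{equation}\label{Grad}
(Lg,g)\ge c\|g\|_\nu^2-C|\Fm(\sqrt\mu g)|^2\qquad\text{whenever }\|g\|_\nu:=\|\nu^{1/2}g\|_{L^2}<\infty.
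\end{equation}
This is the only estimate that we quote. It is already needed to define the inverse $L^{-1}$ on $(\ker L)^\perp$, and thus to state the theorem.

Inserting $\mu+\vps g_1+\vps^2g_2$ into \eqref{G-eq} and comparing powers of $\vps$, we are led to
\begin{equation}\label{g12}
\CL g_1=D_A\mu,\qquad \CL g_2=D_Ag_1+\vho_0D_I\mu+Q(g_1,g_1),\qquad \Fm(g_1)=\Fm(g_2)=0,
\end{equation}
where
\begin{equation}\label{rho0}
\vho_0=p(g_1)=\frac13\Big(v\cdot Av\sqrt\mu,\,L^{-1}\{v\cdot Av\sqrt\mu\}\Big)>0.
\end{equation}
We show in Section \ref{sec-cor} that \eqref{g12} determines two Schwartz functions $g_1,g_2$. The coefficients $G_1,G_2$ of \cite{DL} are given by
\begin{equation}\label{G12}
\sqrt\mu\,G_1(t,v)=\beta^{-\ga}(t)g_1(v),\qquad \sqrt\mu\,G_2(t,v)=\beta^{-2\ga}(t)g_2(v).
\end{equation}

\subsection{Main result}
Let $w^\ell=(1+|v|^2)^\ell$, and let $X$ be the Banach space with norm
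\[
\|f\|_X=\sum_{|\vth|\le N}\|w^\ell\pa^\vth f\|_{L^\infty}.
\]

\begin{theorem}\label{mth}
There is $\ell_*$, depending only on $B$, such that for every $\ell\ge\ell_*$ and every integer $N\ge0$ there are $\al_0,C>0$ with the following property. Let $0<\al<\al_0$, and let $F_0\ge0$ satisfy $\Fm(F_0)=(1,0,3)$ and
\begin{equation}\label{data}
r_0:=\|F_0-\mu-\al g_1-\al^2g_2\|_X\le\al^2.
\end{equation}
Then \eqref{F-eq} has a global solution $F\ge0$ in $L^\infty_{\rm loc}([0,\infty);X)$. It is the only solution for which $\int\br v^3|F|\,dv$ is locally bounded in time. It satisfies $\Fm(F(t))=(1,0,3\beta^2(t))$, where
\begin{equation}\label{sol-beta}
\beta(0)=1,\qquad \beta(t)\ge1,\qquad \lim_{t\to\infty}\frac{\beta(t)}{(1+\ga\vho_0\al^2t)^{1/\ga}}=1,
\end{equation}
and for all $t\ge0$,
\begin{equation}\label{sol-decay}
\big\|\beta^3F(t,\beta\,\cdot)-\mu-\al\sqrt\mu\,G_1(t)-\al^2\sqrt\mu\,G_2(t)\big\|_X\le\frac{C(r_0+\al^3)}{(1+\ga\vho_0\al^2t)^{3}}.
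\end{equation}
\end{theorem}

Theorem 1.1 of \cite{DL} concerns the same norm, with $N\ge1$ and $\ell$ large. It assumes $r_0\le M_0\al^m$ with $2<m<3$, and it bounds the left side of \eqref{sol-decay} by $C(M_0\al^m+\al^3)(1+\ga\vho_0\al^2t)^{-2}$. It therefore follows from Theorem \ref{mth}, for any $M_0$, once $M_0\al_0^{m-2}\le1$.

\subsection{Literature}
Homoenergetic flows go back to Galkin \cite{Gal} and Truesdell \cite{Tru}. Cercignani \cite{Cer89} proved their existence in $L^1$, and the physical theory is presented in \cite{GaSa}. For Maxwell molecules and small shear, the long time behavior is described by self-similar profiles, which were studied by James-Nota-Vel\'azquez \cite{JNV-ARMA}, Bobylev-Nota-Vel\'azquez \cite{BNV} and Duan-Liu \cite{DL21}. Recent work on other regimes includes \cite{LPZ,NV}.

For hard potentials, the growth of the temperature was predicted in \cite{JNV-JNS} by a formal Hilbert expansion. The two works closest to ours justify this prediction. Both must use polynomial weights, because the shear term is not controlled by $\nu$ in the Gaussian space where \eqref{Grad} holds.

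Duan-Liu \cite{DL} split the remainder into a polynomial part and a Gaussian part, in the manner of Caflisch \cite{Caf}. They estimate the resulting system in $L^\infty$ and in $L^2$, using a bound of Arkeryd-Esposito-Pulvirenti \cite{AEP} and Riesz-Thorin interpolation. Their local solution comes from a fixed point argument in which the characteristics depend on the unknown.

Kepka \cite{Kep} treats cutoff and non-cutoff kernels, as well as some time-dependent deformations, and obtains the expansion to first order in other norms. His argument relies on the decay of the linearized semigroup in polynomially weighted spaces, which comes from the enlargement theory of Mouhot \cite{Mou} and Gualdani-Mischler-Mouhot \cite{GMM}.

\subsection{Strategies and ideas of the proof}
The weight $w^\ell$ is equivalent to
\begin{equation}\label{W}
W_\ell(v)=\Big(1+\frac{|v|^2}{4\ell}\Big)^\ell,\qquad\text{which increases to }W_\infty(v)=e^{|v|^2/4}\text{ as }\ell\to\infty.
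\end{equation}
We show that $W_\ell\CL W_\ell^{-1}$ converges to $L$ in the norm of quadratic forms on $L^2(\nu\,dv)$. Thus \eqref{Grad} remains true with the weight $W_\ell$ for some finite $\ell$. For this weight the shear term is a bounded perturbation of size $O(\al)$, and the plain energy method applies. We are not aware of an earlier use of this observation.

Two more remarks shorten the nonlinear argument. First, by \eqref{G-eq} the remainder is forced at order $\vps^3$, and $\vps$ varies slowly. After division by $\vps^3$, the decay estimate becomes a bound that is uniform in time. Second, we construct solutions in the original variables, where the characteristics are fixed, and continue them by the scaling symmetry of \eqref{F-eq}.

The other ingredients are known ideas, for which we include proofs. The scaling and the expansion are those of \cite{JNV-JNS,DL}. The kernel bound for $\CK$ follows Carleman \cite{Car} and Grad \cite{Grad}, and the smallness of $\CK$ at large velocities for large $\ell$ is due to \cite{AEP}. The passage from $L^2$ to $L^\infty$ is a simple case of the method of Guo \cite{Guo}, also used in \cite{DL}. The weighted $L^1$ argument for uniqueness goes back to Di Blasio \cite{DiB}.

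\subsection{Notations}
We write $\br v=(1+|v|^2)^{1/2}$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3)$. Source terms are measured by
\[
\|S\|_Y=\sum_{|\vth|\le N}\|\nu^{-1}w^\ell\pa^\vth S\|_{L^\infty}.
\]
The spaces of functions on $[0,T]$ that are bounded in $X$ and in $Y$ are denoted by $X_T$ and $Y_T$, with the supremum norms. The positive constants $c,C$ never depend on $\al$, on the time interval or on the data. In Section \ref{sec-k} they depend only on $B$, and elsewhere they may also depend on $A,\ell,N$. For bounded integrable $\phi\ge0$ on $\R$ we shall use
\begin{equation}\label{sph}
\int_{\S^2}\phi(v\cdot\om)\,d\om=\frac{2\pi}{|v|}\int_{-|v|}^{|v|}\phi(s)\,ds\le\frac{C_\phi}{\br v}.
\end{equation}

Equations are understood in the sense of distributions. Each evolution equation below has the form $\pa_tf-\SM(t)v\cdot\na f=h$, with $\SM$ bounded and $f,h$ locally integrable. Such an $f$ has a representative that is absolutely continuous along almost every characteristic, and we always use it. This justifies the chain rule for $f^2$, $|f|$ and $f_-=\max(-f,0)$. It also makes $f(t)$ continuous in $L^1_{\rm loc}$, so that bounds in $X$ for almost every $t$ hold for every $t$.

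\subsection{Organization of the paper}
Section \ref{sec-k} contains the weighted estimates for $\CL$. In Section \ref{sec-loc} we solve the linear problem and deduce local existence. Theorem \ref{mth} is proved in Section \ref{sec-glo}. Section \ref{sec-app} is an appendix with three elementary lemmas, whose proofs are independent of Sections \ref{sec-k}--\ref{sec-glo}.

\section{$L^2$ estimate for $\CL$ with polynomial weight}\label{sec-k}

By Lemma \ref{Car-lem}, we have $|\CK f(v)|\le\int\Fk(v,u)|f(u)|\,du$ for every $v$, where
\begin{equation}\label{k-def}
\Fk(v,u)=C\Big\{|u-v|^{\ga-2}e^{-(v\cdot\om)^2/2}+|u-v|^\ga e^{-|v|^2/2}\Big\},\qquad\om=\frac{u-v}{|u-v|}.
\end{equation}
Set $\Fk_\ell(v,u)=\Fk(v,u)W_\ell(v)/W_\ell(u)$. The point of the next lemma is that its constant does not depend on $\ell$.

\begin{lemma}\label{k-lem}
For $3\le\ell\le\infty$,
\begin{equation}\label{rowcol}
\int_{\R^3}\Fk_\ell(v,u)\,du\le C\big(\br v^{-1}+\ell^{-1/2}\big)\nu(v),\qquad \int_{\R^3}\Fk_\ell(v,u)\,dv\le C\nu(u).
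\end{equation}
\end{lemma}

\begin{proof}
Write $u=v+r\om$ with $r\in\R$ and $\om\in\S^2$, and put
\[
a=v\cdot\om,\qquad b=u\cdot\om=a+r,\qquad \rho^2=|v|^2-a^2=|u|^2-b^2,\qquad \si^2=1+\frac{|v|^2}{4\ell}.
\]
Since $4\ell\le4\ell+\rho^2\le4\ell\si^2$ and $W_\ell\ge W_3$,
\[
\frac{W_\ell(v)}{W_\ell(u)}=\Big(1+\frac{a^2}{4\ell+\rho^2}\Big)^\ell\Big(1+\frac{b^2}{4\ell+\rho^2}\Big)^{-\ell}\le Ce^{a^2/4}\br{b/\si}^{-6}.
\]
This bound also holds for $\ell=\infty$, with $\si=1$. For the second term of \eqref{k-def} we use instead $W_\ell(v)/W_\ell(u)\le Ce^{|v|^2/4}\br u^{-6}$ and $|u-v|\le\br u\br v$. Hence
\[
\Fk_\ell(v,u)\le C|r|^{\ga-2}e^{-a^2/4}\br{b/\si}^{-6}+C\br ve^{-|v|^2/4}\br u^{-5}.
\]
The last term satisfies both bounds in \eqref{rowcol}, so we consider the first one.

For fixed $v$ we have $du=\frac12r^2\,db\,d\om$ and $|r|\le\si\br a\br{b/\si}$. By \eqref{sph}, the integral in $u$ is at most
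\[
C\si^\ga\int_{\S^2}\br ae^{-a^2/4}d\om\int_\R\br{b/\si}^{-5}db\le C\si^{1+\ga}\br v^{-1}.
\]
The first bound follows, because $\si^\ga\le\br v^\ga$ and $\si\le1+\ell^{-1/2}|v|$. For fixed $u$ we have $dv=\frac12r^2\,da\,d\om$, and the integral in $v$ is at most
\[
C\int_{\S^2}\int_\R|b-a|^\ga e^{-a^2/4}\,da\,d\om\le C\br u^\ga.\qedhere
\]
\end{proof}

\begin{proposition}\label{L-pro}
There is a finite $\ell_0\ge3$, depending only on $B$, such that the weight $W=W_{\ell_0}$ has the following properties. If $\|Wf\|_\nu<\infty$, then
\begin{equation}\label{coer}
(W\CL f,Wf)\ge c\|Wf\|_\nu^2-C|\Fm(f)|^2.
\end{equation}
Moreover, for every $\ell\ge\ell_0$,
\begin{equation}\label{K-pt}
W_\ell|\CK f|\le\tfrac14\nu\,\|W_\ell f\|_{L^\infty}+C\|Wf\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $K_\ell g=W_\ell\CK(g/W_\ell)$, so that $L=\nu-K_\infty$. By linearity,
\[
|(K_\ell-K_\infty)g(v)|\le\int d_\ell(v,u)|g(u)|\,du,\qquad d_\ell=|\Fk_\ell-\Fk_\infty|.
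\]
We claim that
\[
\eta_\ell:=\sup_v\frac1{\nu(v)}\int d_\ell(v,u)\,du\longrightarrow0\qquad\text{as }\ell\to\infty.
\]
For $|v|\ge M$, the quantity under the supremum is at most $C(M^{-1}+\ell^{-1/2})$ by \eqref{rowcol}. Next, $W_\ell\to W_\infty$ uniformly on $\{|v|\le M\}$. Also $W_3/W_\ell\to W_3/W_\infty$ uniformly on $\R^3$, since for $\ell\ge4$ these functions are bounded by $W_3/W_4$, which vanishes at infinity. Thus $d_\ell\le o(1)\Fk_3$ uniformly for $|v|\le M$ and $u\in\R^3$. The claim follows from \eqref{rowcol} by letting first $\ell$ and then $M$ tend to infinity.

The Cauchy-Schwarz inequality and the second bound in \eqref{rowcol} now give
\[
|((K_\ell-K_\infty)g,g)|\le\Big(\iint d_\ell\,g(v)^2\,dudv\Big)^{1/2}\Big(\iint d_\ell\,g(u)^2\,dudv\Big)^{1/2}\le C\eta_\ell^{1/2}\|g\|_\nu^2.
\]
Furthermore $|\Fm(g/W_\ell)-\Fm(g/W_\infty)|\le o(1)\|g\|$, because $\br v^2(W_\ell^{-1}-W_\infty^{-1})\to0$ in $L^2$ by dominated convergence. Taking $g=W_\ell f$ in \eqref{Grad}, we obtain
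\[
(W_\ell\CL f,W_\ell f)=(Lg,g)-((K_\ell-K_\infty)g,g)\ge(c-o(1))\|g\|_\nu^2-C|\Fm(f)|^2.
\]
So \eqref{coer} holds for every sufficiently large $\ell_0$.

To prove \eqref{K-pt}, choose $\ell_0$ and $M$ so large that the first integral in \eqref{rowcol} is at most $\nu(v)/4$ for $\ell\ge\ell_0$ and $|v|\ge M$. This settles the case $|v|\ge M$. If $|v|\le M$, then $W_\ell(v)\le e^{M^2/4}$. Splitting the integral at $|u-v|=\kappa\le1$, we get from \eqref{k-def} that
\[
|\CK f(v)|\le C\kappa^{1+\ga}\|f\|_{L^\infty}+C_\kappa\int\br u|f(u)|\,du\le C\kappa^{1+\ga}\|W_\ell f\|_{L^\infty}+C_\kappa\|Wf\|.
\]
It remains to take $\kappa$ small.
\end{proof}

\section{Local existence}\label{sec-loc}

From now on $\ell\ge\ell_*:=\ell_0+2$ and $N\ge0$. The goal of this section is the following result.

\begin{theorem}[Local existence]\label{loc}
There are $\de_1,C_1>0$ such that, if $\al+\|F_0-\mu\|_X\le\de_1$, then \eqref{F-eq} has a solution on $[0,1]$ with
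\[
\sup_{0\le t\le1}\|F(t)-\mu\|_X\le C_1\big(\al+\|F_0-\mu\|_X\big).
\]
\end{theorem}

We first study the linear problem
\begin{equation}\label{lin}
\CT f+\CL f=S,\qquad f(0)=f_0,\qquad\text{where }\CT=\pa_t-\SM(t)v\cdot\na.
\end{equation}
The estimate below is uniform in time, and it will also be the only tool in Section \ref{sec-glo}.

\begin{proposition}\label{lin-pro}
There are $\de,C>0$ with the following property. Let $0<T<\infty$, let $\SM(t)$ be a measurable matrix function with $|\SM(t)|\le\de$, and let $f_0\in X$ and $S\in Y_T$. Then \eqref{lin} has a unique solution $f\in X_T$, and
\begin{equation}\label{lin-es}
\|f\|_{X_T}\le C\Big(\|f_0\|_X+\|S\|_{Y_T}+\sup_{[0,T]}|\Fm(f)|\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $[f]=\|W_\ell f\|_{L^\infty}$ and $[f]_T=\sup_{[0,T]}[f]$. Since $\ell\ge\ell_0+2$, we have $\|Wf\|_\nu\le C[f]$. The constants in the four steps below do not depend on the small number $\de$, which is fixed at the end.

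\medskip
\noindent\underline{{\it Step 1. Characteristics.}}
Suppose that $\CT f+\nu f=\CK\tilde f+h$. Along a solution of $\dot V=-\SM V$, the function $g=W_\ell f$ satisfies
\[
\dot g+\tilde\nu g=W_\ell(\CK\tilde f+h),\qquad \tilde\nu=\nu+\SM v\cdot\na\log W_\ell\ge\nu-2\ell\de\ge\nu/2.
\]
We integrate this equation, using \eqref{K-pt} and
\[
\int_0^te^{-\int_s^t\tilde\nu}\,\nu\,ds\le2,\qquad \int_0^te^{-\int_s^t\tilde\nu}\,ds\le C\min(t,1).
\]
The result is
\begin{equation}\label{char}
[f]_T\le[f(0)]+\tfrac12[\tilde f]_T+2[h/\nu]_T+C\min(T,1)\sup_{[0,T]}\|W\tilde f\|.
\end{equation}

\medskip
\noindent\underline{{\it Step 2. The estimate without derivatives.}}
Let $f$ solve \eqref{lin} with $[f]_T<\infty$, and put
\[
\Lambda=[f_0]+[S/\nu]_T+\sup_{[0,T]}|\Fm(f)|.
\]
Multiply \eqref{lin} by $W^2f$ and integrate. Since $|\na\cdot(\SM vW^2)|\le C\de W^2$, the estimate \eqref{coer} gives
\[
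\frac12\frac d{dt}\|Wf\|^2+c\|Wf\|_\nu^2\le C\de\|Wf\|^2+C\Lambda\|Wf\|_\nu+C\Lambda^2.
\]
For small $\de$ this implies $\frac d{dt}\|Wf\|^2+c\|Wf\|^2\le C\Lambda^2$, and so $\|Wf\|\le C\Lambda$ on $[0,T]$. Now \eqref{char} with $\tilde f=f$ and $h=S$ yields
\begin{equation}\label{zero}
[f]_T\le C\Lambda.
\end{equation}

\medskip
\noindent\underline{{\it Step 3. Derivatives.}}
We use on $X_T$ the equivalent norm $\tn f=\max_{|\vth|\le N}\de^{|\vth|}[\pa^\vth f]_T$. If $P$ is any of the operators $\nu$, $\CK$, $\SM v\cdot\na$, then
\begin{equation}\label{comm}
\de^{|\vth|}\big[\nu^{-1}(\pa^\vth P-P\pa^\vth)f\big]_T\le C\de\tn f,\qquad|\vth|\le N.
\end{equation}
Indeed, for $\nu$ and $\CK$, Leibniz' rule writes the commutator as a sum of terms $Q^\pm(\pa^{\vth-\vth'}\mu,\pa^{\vth'}f)$ and $Q^\pm(\pa^{\vth'}f,\pa^{\vth-\vth'}\mu)$ with $|\vth'|<|\vth|$, and Lemma \ref{Q-lem} applies. For $\SM v\cdot\na$, the commutator is a combination of derivatives of order $|\vth|$ with coefficients $O(\de)$.

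Integration by parts shows that $|\Fm(\pa^\vth f)|\le C|\Fm(f)|$. If $f\in X_T$ solves \eqref{lin}, we may therefore apply \eqref{zero} to each $\de^{|\vth|}\pa^\vth f$, with the commutators included in the source. This gives
\[
\tn f\le C\Big(\|f_0\|_X+\|S\|_{Y_T}+\sup_{[0,T]}|\Fm(f)|\Big)+C\de\tn f,
\]
which proves \eqref{lin-es} when $\de$ is small.

\medskip
\noindent\underline{{\it Step 4. Existence and uniqueness.}}
Let $T\le1$. Given $\tilde f\in X_T$, the solution of $\CT f+\nu f=\CK\tilde f+S$ with $f(0)=f_0$ is
\[
f(t,v)=E(0)f_0(V(0))+\int_0^tE(s)(\CK\tilde f+S)(s,V(s))\,ds,\qquad E(s)=e^{-\int_s^t\nu(V(s'))\,ds'},
\]
where $V$ is the characteristic with $V(t)=v$. The linear map $v\mapsto V(s)$ and its inverse are uniformly bounded, and $\CK\tilde f\in Y_T$ by Lemma \ref{Q-lem}. From $|\pa^\vth\nu|\le C\nu$ we get $|\pa_v^\vth E|\le CE^{1/2}$, while $\int_0^tE^{1/2}\nu(V(s))\,ds\le2$. Hence $f\in X_T$.

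The map $\tilde f\mapsto f$ is affine, and its linear part corresponds to $f_0=0$ and $S=0$. In that case, \eqref{char} applied to each $\de^{|\vth|}\pa^\vth f$, together with \eqref{comm}, gives
\[
\tn f\le\big(\tfrac12+CT+C\de\big)\tn{\tilde f}+C\de\tn f.
\]
So the map is a contraction if $\de$ is small and $T\le T_0$, where $T_0>0$ does not depend on the data. Repeating the argument on consecutive intervals, we obtain a unique solution for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Take $\SM=\al A$ and $T=1$ in \eqref{lin}. Since $\Fm(\CL f)=0$, we have $|\frac d{dt}\Fm(f)|\le C(\al\|f\|_X+\|S\|_Y)$. For small $\al$, the estimate \eqref{lin-es} therefore becomes
\begin{equation}\label{lin-unit}
\|f\|_{X_1}\le C\big(\|f_0\|_X+\|S\|_{Y_1}\big).
\end{equation}
The function $F=\mu+f$ solves \eqref{F-eq} if $f$ solves \eqref{lin} with $f_0=F_0-\mu$ and $S=\al D_A\mu+Q(f,f)$. By \eqref{lin-unit} and Lemma \ref{Q-lem}, this is a fixed point problem for a contraction of the closed ball of radius $C_1(\al+\|f_0\|_X)$ in $X_1$, provided that $C_1$ is large and then $\de_1$ is small.
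\end{proof}

\section{Global existence and large time behavior}\label{sec-glo}

\subsection{The coefficients of the expansion}\label{sec-cor}

\begin{lemma}\label{inv-lem}
Let $h$ be a Schwartz function with $\Fm(h)=0$. There is exactly one $g$ with $\|Wg\|_\nu<\infty$, $\Fm(g)=0$ and $\CL g=h$, and it is a Schwartz function.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{coer}. Let $f$ solve \eqref{lin} with $\SM=0$, $S=0$ and $f_0=h$, so that $\Fm(f)\equiv0$. The function $e^{\lambda t}f$ solves \eqref{lin} with source $\lambda e^{\lambda t}f$. For small $\lambda>0$, the estimate \eqref{lin-es} thus gives $\|f(t)\|_X\le Ce^{-\lambda t}\|h\|_X$. Hence $g=\int_0^\infty f\,dt$ belongs to $X$ and satisfies $\Fm(g)=0$ and $\CL g=h$. By uniqueness, $g$ is the same for all $N\ge0$ and $\ell\ge\ell_*$, so it is a Schwartz function.
\end{proof}

Since ${\rm tr}A=0$, the function $D_A\mu=-(v\cdot Av)\mu$ satisfies $\Fm(D_A\mu)=0$, and the lemma defines $g_1$. Put $\vho_0=p(g_1)$. Then
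\[
\Fm(D_Ag_1)=(0,0,6\vho_0),\qquad\Fm(D_I\mu)=(0,0,-6),\qquad\Fm(Q(g_1,g_1))=0,
\]
and $Q(g_1,g_1)$ is a Schwartz function by Lemma \ref{Q-lem}. So the lemma also defines $g_2$.

In \cite{DL}, the functions $\beta^\ga G_1$ and $\beta^{2\ga}G_2$ are the solutions in $(\ker L)^\perp\subset L^2$ of the equations \eqref{g12} divided by $\sqrt\mu$. Every $g\in\sqrt\mu L^2$ satisfies $\|Wg\|_\nu<\infty$, so uniqueness gives \eqref{G12} and the formula in \eqref{rho0}. Finally, $\vho_0>0$ by \eqref{Grad}, because $v\cdot Av\not\equiv0$.

\subsection{$L^\infty$ estimate for the remainder}
Set
\[
\Phi=\mu+\vps g_1+\vps^2g_2,\qquad R=G-\Phi.
\]
By \eqref{G12}, the left side of \eqref{sol-decay} is $\|R\|_X$. We have $\Fm(R)=0$, and since $p(\mu)=0$,
\begin{equation}\label{p-es}
|p(G)-\vho_0\vps|\le C\big(\vps^2+\|R\|_X\big).
\end{equation}

\begin{lemma}\label{ap-lem}
There is $\de_2>0$ with the following property. Let $F\in X_T$ solve \eqref{F-eq} with $\Fm(F_0)=(1,0,3)$, and suppose that
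\begin{equation}\label{ap-as}
\beta\ge\tfrac12,\qquad\vps+\|G-\mu\|_X\le\de_2\qquad\text{on }[0,T].
\end{equation}
Then
\begin{equation}\label{ap-es}
\|R\|_X\le C\beta^{-3\ga}(r_0+\al^3)\qquad\text{on }[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Write $p=p(G)$, so that $|p|\le C\de_2$. By \eqref{G-eq}, the error left by $\Phi$ is
\begin{align*}
\mathcal E&:=\vps(D_A+pD_I)\Phi+Q(\Phi,\Phi)-\pa_\tau\Phi\\
&=\big\{\vps D_A\Phi+\vho_0\vps^2D_I\Phi+Q(\Phi,\Phi)\big\}+\vps(p-\vho_0\vps)D_I\Phi+\ga p\vps^2(g_1+2\vps g_2).
\end{align*}
The expression in braces is a polynomial in $\vps$ with Schwartz coefficients. Its terms of degree at most two vanish, by $Q(\mu,\mu)=0$ and \eqref{g12}. Using \eqref{p-es} for the other two terms, we find
\[
\|\mathcal E\|_Y\le C\big(\vps^3+\vps\|R\|_X\big).
\]
Now put $f=\vps^{-3}R$. Since $Q(G,G)-Q(\Phi,\Phi)=Q(G,R)+Q(R,\Phi)$, the function $f$ solves \eqref{lin} in the time $\tau$, with $\SM=\vps(A+pI)$ and
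\[
S=3(1+\ga)\vps pf+Q(G-\mu,f)+Q(f,\Phi-\mu)+\vps^{-3}\mathcal E.
\]
For small $\de_2$ we have $|\SM|\le\de$, and Lemma \ref{Q-lem} gives $\|S\|_Y\le C+C\de_2\|f\|_X$. Moreover $\Fm(f)=0$, $\|f(0)\|_X=\al^{-3}r_0$, and $f$ is bounded in $X$ on the interval under consideration. By \eqref{lin-es},
\[
\sup\|f\|_X\le C(\al^{-3}r_0+1)+C\de_2\sup\|f\|_X.
\]
We absorb the last term and multiply by $\vps^3=\al^3\beta^{-3\ga}$ to get \eqref{ap-es}.
\end{proof}

\subsection{Proof of Theorem \ref{mth}}
We first improve \eqref{ap-as}. Suppose that a solution in $X_T$ satisfies \eqref{ap-as}. Since $r_0\le\al^2$ and $\beta\ge\frac12$, the bound \eqref{ap-es} gives $\|R\|_X\le C\vps^2$. By \eqref{beta-eq} we have $(\beta^\ga)'=\ga\al^2p(G)/\vps$, so \eqref{p-es} yields
\begin{equation}\label{beta-es}
\big|(\beta^\ga)'-\ga\vho_0\al^2\big|\le C\al^3\beta^{-\ga}.
\end{equation}
For small $\al_0$ it follows that, on $[0,T]$,
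\begin{equation}\label{imp}
\beta\ge1,\qquad\frac12\le\frac{\beta^\ga(t)}{1+\ga\vho_0\al^2t}\le2,\qquad\|G-\mu\|_X\le C_2\al,
\end{equation}
where $C_2=\|g_1\|_X+1$.

Next we continue the solution. At $t_0=0$, both \eqref{ap-as} and \eqref{imp} hold by \eqref{data}. Suppose that a solution satisfying them has been constructed on $[0,t_n]$, and put $b=\beta(t_n)\ge1$. Theorem \ref{loc}, with initial datum $G(t_n)$ and shear strength $\al b^{-\ga}\le\al$, gives a solution $\tilde F$ on $[0,1]$ with $\|\tilde F-\mu\|_X\le C\al$. Then
\[
F(t,v)=b^{-3}\tilde F(s,v/b),\qquad s=b^\ga(t-t_n),
\]
extends the solution of \eqref{F-eq} up to $t_{n+1}=t_n+b^{-\ga}$. The thermal speed $\tilde\beta$ of $\tilde F$ satisfies $|\tilde\beta-1|\le C\al$, and on $[t_n,t_{n+1}]$ we have
\[
\beta(t)=b\tilde\beta(s),\qquad G(t,v)=\tilde\beta^3(s)\tilde F(s,\tilde\beta(s)v).
\]
Dilations by factors in $[\frac12,2]$ are uniformly bounded on $X$, and $\|\tilde\beta^3\mu(\tilde\beta\,\cdot)-\mu\|_X\le C|\tilde\beta-1|$. Hence $\beta\ge\frac12$ and $\vps+\|G-\mu\|_X\le C\al$ on $[t_n,t_{n+1}]$, with $C$ independent of $n$. If $\al_0$ is small, \eqref{ap-as} thus holds on $[0,t_{n+1}]$, and therefore so does \eqref{imp}.

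By \eqref{imp}, $t_{n+1}-t_n\ge\frac12(1+\ga\vho_0\al^2t_n)^{-1}$, so $t_n\to\infty$. The solution is global, and \eqref{ap-es}, \eqref{beta-es} and \eqref{imp} hold for all $t\ge0$. The estimate \eqref{sol-decay} follows from \eqref{ap-es} and \eqref{imp}. Since $\beta\to\infty$, \eqref{beta-es} gives $(\beta^\ga)'\to\ga\vho_0\al^2$, which proves \eqref{sol-beta}. Nonnegativity and uniqueness follow from Lemma \ref{uni-lem}. \qed

\section{Appendix}\label{sec-app}

The first lemma is an upper bound of Carleman type for the gain term.

\begin{lemma}\label{Car-lem}
For every Borel function $\Psi\ge0$ on $\R^3\times\R^3$ and every $v$,
\begin{equation}\label{Car}
\int_{\R^3}\int_{\S^2}B\,\{\Psi(v',v_*')+\Psi(v_*',v')\}\,d\om dv_*\le C\int_{\S^2}\int_\R\int_{\om^\perp}|r|^\ga\Psi(v+r\om,v+y)\,dy\,dr\,d\om.
\end{equation}
In particular, $|\CK f(v)|\le\int\Fk(v,u)|f(u)|\,du$, with $\Fk$ as in \eqref{k-def}.
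\end{lemma}

\begin{proof}
By \eqref{ker} we may take $B_0=|\cos\theta|$. For fixed $v\ne v_*$, the points $v'$ and $v_*'$ are antipodal on the sphere with diameter $[v,v_*]$. The map $\om\mapsto v'$ doubles the polar angle, so it carries $|\cos\theta|\,d\om$ to a multiple of the surface measure on that sphere. The two terms on the left of \eqref{Car} therefore have the same integral.

For fixed $\om$, write $v_*=v+r\om+y$ with $y\perp\om$. Then $v'=v+r\om$, $v_*'=v+y$ and
\[
|v-v_*|^\ga|\cos\theta|\le|v-v_*|^\ga|\cos\theta|^\ga=|r|^\ga,
\]
which proves \eqref{Car}.

Now take $\Psi(x,z)=|f(x)|\mu(z)$. Since $\int_{\om^\perp}\mu(v+y)\,dy=(2\pi)^{-1/2}e^{-(v\cdot\om)^2/2}$, the substitution $u=v+r\om$, $du=\frac12r^2\,dr\,d\om$, shows that the first term of \eqref{k-def} controls $Q^+(\mu,f)+Q^+(f,\mu)$. The second term controls $Q^-(f,\mu)$ by definition.
\end{proof}

\begin{lemma}\label{Q-lem}
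For $\ell\ge3$ and $N\ge0$, we have $\|Q^\pm(f,g)\|_Y\le C\|f\|_X\|g\|_X$.
\end{lemma}

\begin{proof}
The operators $Q^\pm$ commute with translations, so they obey Leibniz' rule
\[
\pa_jQ^\pm(f,g)=Q^\pm(\pa_jf,g)+Q^\pm(f,\pa_jg).
\]
It thus suffices to prove $Q^\pm(w^{-\ell},w^{-\ell})\le C\br v^{\ga-2\ell}$. For $Q^-$ this is immediate. For $Q^+$ we use \eqref{Car} with $\Psi(x,z)=w^{-\ell}(x)w^{-\ell}(z)\mathbf 1_{|z|\le|x|}$.

If $x=v+r\om$ and $z=v+y$ with $y\perp\om$, then $|v|^2\le|x|^2+|z|^2$. Where $|z|\le|x|$, we get $|v|\le2|x|$ and $|r|\le3|x|$, and so $\br x\ge c(\br v+|r|)$. Also $\int_{\om^\perp}w^{-\ell}(v+y)\,dy=C\br{v\cdot\om}^{2-2\ell}$. By \eqref{sph},
\[
Q^+(w^{-\ell},w^{-\ell})\le C\int_\R(\br v+|r|)^{\ga-2\ell}dr\int_{\S^2}\br{v\cdot\om}^{2-2\ell}d\om\le C\br v^{1+\ga-2\ell}\br v^{-1}.\qedhere
\]
\end{proof}

The last lemma gives nonnegativity and uniqueness by the same inequality.

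\begin{lemma}\label{uni-lem}
Let $F$ and $\tilde F$ solve \eqref{F-eq} on $[0,T]$ with the same datum $F_0\ge0$, and suppose that $\int\br v^3(|F|+|\tilde F|)\,dv$ is bounded on $[0,T]$. Then $F=\tilde F\ge0$.
\end{lemma}

\begin{proof}
Let $\CT=\pa_t-\al Av\cdot\na$. Suppose that $u,H,H_1\ge0$ have bounded third moments, that $u(0)=0$, and that along characteristics
\begin{equation}\label{sub}
\CT u\le Q(H,u)+Q(u,H)+Q^-(u,H_1).
\end{equation}
We integrate against $\br v^2$. The first two terms on the right drop out by \eqref{con}, and $|v-v_*|^\ga\le\br v\br{v_*}$. Hence
\[
\frac d{dt}\int\br v^2u\,dv\le C\Big(\al+\int\br v^3H_1\,dv\Big)\int\br v^2u\,dv,
\]
and $u=0$ by Gronwall's inequality.

First take $u=F_-$ and $H=F+F_-$. Then
\[
\CT u=-\mathbf 1_{F<0}\,Q(F,F)\le Q^+(H,u)+Q^+(u,H)-Q^-(H,u)+Q^-(u,u).
\]
This is \eqref{sub} with $H_1=|F|$. Thus $F\ge0$, and likewise $\tilde F\ge0$.

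Next take $u=|F-\tilde F|$ and $H=\frac12(F+\tilde F)\ge0$. From $\CT(F-\tilde F)=Q(H,F-\tilde F)+Q(F-\tilde F,H)$ we get
\[
\CT u\le Q^+(H,u)+Q^+(u,H)-Q^-(H,u)+Q^-(u,H).
\]
This is \eqref{sub} with $H_1=2H$. Thus $F=\tilde F$.
\end{proof}

\end{document}
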